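\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Mixing rates for the Katok map]{Sharp mixing rates and the phase transition for the Katok map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37D25, 37D35, 37A25, 37E30}

\begin{abstract}
We study the equilibrium measures $\mu_t$ of the Katok map for the potentials $-t\log|Df|E^u|$, with no smallness assumption on the slow-down. For every $t<1$ the measure $\mu_t$ is unique, mixes exponentially and satisfies the Central Limit Theorem. Our main result is an asymptotic formula for the correlations of arbitrary H\"older functions which is uniform up to and including the phase transition $t=1$. It shows that near the transition the exponent of mixing equals the pressure; we prove that this fails far from the transition. For the area the formula gives the exact rate $n^{1-1/\alpha}$, with its constant, when the slow-down has exponent $\alpha\in(0,1)$, and the rate $1/\log n$ for a $C^\infty$ Katok map.
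\end{abstract}

\maketitle

\section{Introduction}

The Katok map \cite{Kat} is an area preserving diffeomorphism of the two-torus, obtained from a hyperbolic automorphism by slowing down the motion near the fixed point until that point becomes neutral. The construction involves the size $r_0$ of the slow-down domain and an exponent $\alpha$.

Pesin, Senti and Zhang \cite{PSZ} studied the geometric potentials $\varphi_t=-t\log|Df|E^u|$ of this map. They proved that for each $t_0<0$, if $r_0$ is small in terms of $t_0$, then for $t_0<t<1$ there is a unique equilibrium measure $\mu_t$, with exponential decay of correlations and the Central Limit Theorem (CLT); see also \cite{SZ}. They asked whether a fixed map has a phase transition at some negative $t$. Wang \cite{Wan} obtained uniqueness and large deviations for all $t<1$, assuming that both $r_0$ and $\alpha$ are small, but no rate of mixing. At $t=1$, Pesin, Senti and Shahidi \cite{PSS} gave polynomial bounds with non-matching exponents for a related slow-down map with $\frac19<\alpha<\frac14$.

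This paper determines how fast $\mu_t$ mixes at and near the transition. We first show that the conclusions of \cite{PSZ} hold for all $t<1$, all $\alpha$ and all admissible $r_0$, and for a class of slow-down functions large enough to produce $C^\infty$ maps (Theorem \ref{A}). We then prove a single asymptotic formula for the correlations at time $n$, valid when $n\to\infty$ and $t\to1$ in any manner (Theorem \ref{B}). It contains the exact rate of mixing of the area and describes the crossover from exponential to polynomial decay. Finally, the exponent of mixing never exceeds the pressure, equals it near $t=1$, and is strictly smaller far from $t=1$ (Theorem \ref{C}).

The statistical part of Theorem \ref{A} should also be accessible through the strong positive recurrence of Buzzi, Crovisier and Sarig \cite{BCS} (see also \cite{LY}). That theory does not identify the rates, and Theorems \ref{B} and \ref{C} are our main contribution.

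We induce on the complement of one small Markov rectangle around the origin and compute passage times from a first integral, as Bruin and Terhesiu \cite{BT} do for almost Anosov maps. A monotone quadratic form, in the spirit of Lewowicz \cite{Lew}, replaces the smallness assumptions. We then use the operator renewal theory of Sarig \cite{Sar02} and Gou\"ezel \cite{Gou}. It was adapted to invertible maps in \cite{LT,BMT}, and Banach spaces related to ours appear in \cite{GL,MS}. The additional work here is to make the renewal estimates uniform in $t$. For scalar renewal sequences, Giacomin \cite{Gia} showed that the rate of convergence equals the decay rate of the inter-arrival law near criticality, and not in general away from it. Theorem \ref{C} is a dynamical counterpart of his result. Our expansion of the pressure has analogues for intermittent interval maps \cite{PS} and almost Anosov flows \cite{BTT}.

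Sections \ref{s:def} and \ref{s:main} contain the definitions and results, and Section \ref{s:shift} recalls what we need about countable shifts. The geometric estimates are in Sections \ref{s:G} and \ref{s:tower}. The last three sections contain the proofs of the theorems.

\section{Definition of the Katok map}\label{s:def}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2=\R^2/\Z^2$, let $\lambda>1$ be its larger eigenvalue, and put $L=\log\lambda$. We use orthonormal coordinates $s=(s_1,s_2)$ along the unstable and stable eigendirections and write $D_r=\{|s|^2\le r\}$ and $B(\epsilon)=\{|s|<\epsilon\}$. Fix $0<r_0<1/(4\lambda^2)$; this says only that $D_{\lambda^2r_0}$ embeds in the torus. Let $\psi\colon[0,\infty)\to[0,1]$ be continuous and satisfy:
\begin{enumerate}
\item[(K1)] $\psi(0)=0$, and $\psi$ is positive and $C^\infty$ on $(0,\infty)$;
\item[(K2)] $\psi'\ge0$, and $\psi(u)=1$ for $u\ge r_0$;
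\item[(K3)] $u\psi'(u)/\psi(u)\to\alpha\in(0,1]$ as $u\to0$, and $u^2\psi''/\psi$ is bounded;
\item[(K4)] $I(u):=\int_0^u dx/\psi(x)$ is finite.
\end{enumerate}
In the \emph{power case}, $\psi(u)=(u/r_0)^\alpha$ near $0$ with $\alpha<1$. This includes all functions allowed in \cite{PSZ}. In the \emph{logarithmic case}, $\psi(u)=u\log^2u$ near $0$.

Let $g$ be the time-one map of the flow on $\R^2$ given by
\begin{equation}\label{ode}
\dot s_1=Ls_1\psi(|s|^2),\qquad \dot s_2=-Ls_2\psi(|s|^2).
\end{equation}
Outside $D_{\lambda^2r_0}$ we have $g=A$. Define $G\colon\T^2\to\T^2$ to be $g$ on this disk and $A$ elsewhere. By (K3), $G$ is a $C^{1+\epsilon}$ diffeomorphism, smooth off the origin, with $DG(0)=\Id$. It preserves the probability measure $d\nu=\kappa_0^{-1}\psi(|s|^2)^{-1}dm$, where $m$ is the area and $\kappa_0$ is a normalizing constant.

Let $\phi$ be a homeomorphism of $\T^2$ which is a smooth diffeomorphism off the origin, takes $\nu$ to $m$, and near the origin equals
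$$
\phi(s)=\big(I(|s|^2)/\kappa_0\big)^{1/2}\,s/|s| .
$$
The local formula extends to such a map by Moser's theorem, and any extension will do. The \emph{Katok map} is $f=\phi\circ G\circ\phi^{-1}$. Since $I(u)\ge u/\psi(u)$, we have
\begin{equation}\label{Dphi}
\|D\phi(s)\|\le C/|s|.
\end{equation}
In polar coordinates $(r,\vartheta)$ near $0$, the map $f$ is the time-one map of a Hamiltonian proportional to $U(r)\sin2\vartheta$, where $I(U(r))=\kappa_0r^2$. The functions $U/r^2$, $U'/r$ and $U''$ tend to $0$ with $r$, so $f$ is $C^1$ and $Df(0)=\Id$. In the logarithmic case $U(r)=\exp(-1/(\kappa_0r^2))$, so $f$ is $C^\infty$.

Off the origin, $f$ has a continuous invariant unstable direction $E^u$ (see Lemma \ref{cones}). Hence $\varphi_t=-t\log|Df|E^u|$, with $\varphi_t(0)=0$, is continuous.

\section{Main Results}\label{s:main}

The \emph{pressure} $P(t)$ is the supremum of $h_\mu(f)+\int\varphi_t\,d\mu$ over invariant probability measures, and an \emph{equilibrium measure} is one that attains it. Put $\chi=h_m(f)$, and let $\delta_0$ be the Dirac measure at the origin. For $0<\gamma\le1$, let $\|\cdot\|_\gamma$ be the $\gamma$-H\"older norm on $\T^2$. For the measures $\mu_t$ below we write
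$$
\Cor^t_n(v,w)=\int v\cdot w\circ f^n\,d\mu_t-\int v\,d\mu_t\int w\,d\mu_t .
$$

\begin{thm}\label{A}
For every Katok map the following statements hold.
\begin{enumerate}
\item For every $t<1$ the potential $\varphi_t$ has a unique equilibrium measure $\mu_t$, and $\mu_t$ has full support. The function $P$ is real analytic on $(-\infty,1)$.
\item For every $t<1$ and $\gamma$ there are $C,\xi>0$ such that for all $v,w$ and $n\ge0$,
\begin{equation}\label{expmix}
|\Cor_n^t(v,w)|\le C\|v\|_\gamma\|w\|_\gamma e^{-\xi n}.
\end{equation}
Every H\"older function $w$ satisfies the CLT with respect to $\mu_t$, with positive variance unless $w-\int w\,d\mu_t$ is a measurable coboundary.
\item The ergodic equilibrium measures for $t=1$ are $\mu_1:=m$ and $\delta_0$. For $t>1$ the only one is $\delta_0$.
\end{enumerate}
\end{thm}

Statement (3) is as in \cite{PSZ} and is included for completeness.

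For $0<y\le1$, let $T(y)$ be the time the flow \eqref{ode} takes from $(y,1)$ to $(1,y)$. It is a decreasing bijection onto $[0,\infty)$. Set
$$
J(x)=|T'(T^{-1}x)|,\qquad
\Theta_t(n)=\frac{4L}{\kappa_0}\int_n^\infty(x-n)\,J(x)^{-t}e^{-xP(t)}\,dx .
$$

\begin{thm}\label{B}
For every Katok map and every $\gamma$ there are $t_\gamma<1$ and $C>0$ such that
$$
|\Cor^t_n(v,w)|\le C\|v\|_\gamma\|w\|_\gamma\,\Theta_t(n)\qquad(t_\gamma\le t\le1,\ n\ge0).
$$
Moreover, for all H\"older functions $v$ and $w$,
$$
\lim_{n\to\infty,\ t\to1}\frac{\Cor^t_n(v,w)}{\Theta_t(n)}
=\Big(v(0)-\int v\,dm\Big)\Big(w(0)-\int w\,dm\Big)=:[v,w].
$$
This is a joint limit over $t\le1$, and $t=1$ is allowed. Also $P(t)\sim\chi(1-t)$ as $t\uparrow1$.
\end{thm}

To make the rates explicit, put
$$
c_\alpha=\frac{\Gamma(\alpha/2)^2}{4L\,\Gamma(\alpha)},\qquad
K_\alpha=\frac{4L\,r_0\,c_\alpha^{1/\alpha}}{\alpha\kappa_0}.
$$

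\begin{cor}\label{cor}
Let $v$ and $w$ be H\"older continuous.
\begin{enumerate}
\item In the power case, if $n\to\infty$ and $\chi(1-t)n\to c\in[0,\infty)$ with $t\le1$, then
$$
n^{\frac1\alpha-1}\Cor^t_n(v,w)\to[v,w]\,K_\alpha\int_1^\infty(x-1)x^{-1-\frac1\alpha}e^{-cx}\,dx .
$$
In particular, $n^{\frac1\alpha-1}\Cor^1_n(v,w)\to\frac{\alpha^2}{1-\alpha}K_\alpha[v,w]$.
\item In the logarithmic case, $(\log n)\,\Cor^1_n(v,w)\to\pi\kappa_0^{-1}[v,w]$.
\item In the power case, as $\varepsilon\downarrow0$,
$$
P(1-\varepsilon)-\chi\varepsilon=
\begin{cases}
O(\varepsilon^2),&\alpha<\frac12,\\
(\frac12K_\alpha+o(1))(\chi\varepsilon)^2\log(1/\varepsilon),&\alpha=\frac12,\\
(K_\alpha\Gamma(-1/\alpha)+o(1))(\chi\varepsilon)^{1/\alpha},&\alpha>\frac12.
\end{cases}
$$
\end{enumerate}
\end{cor}

Let $\xi_\gamma(t)$ be the supremum of those $\xi$ for which \eqref{expmix} holds with some $C$.

\begin{thm}\label{C}
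For all $t<1$ we have $0<\xi_\gamma(t)\le\min\{P(t),\gamma\log\Lip f\}$. For $t_\gamma\le t<1$ we have $\xi_\gamma(t)=P(t)$.
\end{thm}

\begin{rmk}
We shall see that $P(t)\ge\chi(1-t)$. So the identity $\xi_\gamma=P$ fails for $t<1-\gamma\chi^{-1}\log\Lip f$. Thus the bound in Theorem \ref{B} cannot hold on the whole half-line, and $t_\gamma$ must tend to $1$ as $\gamma\to0$.
\end{rmk}

\begin{rmk}
In the power case our return times have tails of order $n^{-1/\alpha}$. This agrees with the tail exponent $(\kappa+2)/\kappa$ found in \cite{BT} for area preserving polynomial fields of degree $\kappa+1$, since here $\kappa=2\alpha/(1-\alpha)$. Both exponents of decay stated in the arXiv version of \cite{PSS} are smaller than $\frac1\alpha-1$. By Corollary \ref{cor}, for the map considered here an upper bound with such an exponent is not sharp, and a lower bound with such an exponent cannot hold.
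\end{rmk}

\section{Countable Markov shifts}\label{s:shift}

Consider a strongly connected aperiodic directed graph with finitely many vertices and countably many edges. Let $\Omega$ be the space of infinite paths $x=(e_0,e_1,\dots)$, with the shift map. Given $0<\theta<1$, put $d(x,x')=\theta^k$, where $k$ is the number of common initial edges. Let $\cB_0$ be the Banach space of bounded Lipschitz functions on $\Omega$. The following facts are standard; see \cite[Chapter 2]{MU}, \cite{Sar03} and \cite{AD}.

\begin{prop}\label{RPF}
Let $\Psi\colon\Omega\to\R$ be uniformly Lipschitz on the cylinders $[e]$, with $\sum_e\exp\sup_{[e]}\Psi<\infty$. Put $\cL u(x)=\sum_e e^{\Psi(ex)}u(ex)$, the sum being over edges that may precede $x$. Let $\mathcal P$ be the supremum of $h_\mu+\int\Psi\,d\mu$ over ergodic measures which use finitely many edges.
\begin{enumerate}
\item $e^{\mathcal P}$ is a simple eigenvalue of $\cL$ on $\cB_0$, and the rest of the spectrum lies in a smaller disk. There are an eigenfunction $\rho$ with $\inf\rho>0$ and a fully supported probability eigenmeasure $\ell$ with $\ell(\rho)=1$.
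\item The measure $\rho\ell$ is invariant and exponentially $\psi$-mixing, and gives $[e]$ a mass comparable to $\exp\sup_{[e]}\Psi$. Every invariant probability $\mu$ with $\Psi\in L^1(\mu)$ has $h_\mu+\int\Psi\,d\mu\le\mathcal P$, with equality only if $\mu=\rho\ell$.
\item Suppose $\mathcal P=0$, and let $c$ be a complex function of $e_0$ with $|c|\le1$. Then $u\mapsto\cL(cu)$ has spectral radius at most $\sup|c|$ and essential spectral radius at most $\theta$.
\end{enumerate}
\end{prop}

\section{Some properties of the map $G$}\label{s:G}

Throughout, $C$ and $c$ denote positive constants whose values may change. Let $Q(\zeta)=\zeta_1^2-\zeta_2^2$. By \emph{the cone} we mean $\{Q\ge0\}$. We use the letter $G$ also for the lift to $\R^2$ which fixes $0$. Statements (2) and (3) below go back to Katok; we give proofs to make clear that no smallness is needed.

\begin{lem}\label{cones}
\begin{enumerate}
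\item Let $p,q\in\R^2$ and $\Delta=q-p$, with $Q(\Delta)\ge0$. Then $Q(Gq-Gp)\ge Q(\Delta)$. If in addition $|\Delta|\ge\epsilon$ or $d(p,\Z^2)\ge\epsilon$, then
$$
Q(Gq-Gp)\ge Q(\Delta)+c_\epsilon|\Delta|^2,\qquad c_\epsilon>0 .
$$
The same holds for $G^{-1}$ and $-Q$.
\item $G$ is topologically conjugate to $A$. If $|G^nq-G^np|$ is bounded for $n\le0$, then $Q(q-p)\ge0$.
\item For $p\ne0$, the set $E^u(p)=\bigcap_{n\ge0}DG^n(G^{-n}p)\{Q\ge0\}$ is a line which depends continuously on $p$. Every ergodic $\mu\neq\delta_0$ has one negative Lyapunov exponent and one positive exponent $\chi(\mu)=\int\log|DG|E^u|\,d\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Along a solution $\zeta$ of the variational equation of \eqref{ode}, the time derivative of $Q(\zeta)$ equals
$$
2L\big(\psi|\zeta|^2+2\psi'\langle s,\zeta\rangle^2\big).
$$
Hence there is a continuous function $k\ge0$ on $\T^2$, positive off the origin, with
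\begin{equation}\label{Q}
Q(DG(p)\zeta)\ge Q(\zeta)+k(p)^2|\zeta|^2 .
\end{equation}
Write $Gq-Gp=\int_0^1DG(p+x\Delta)\Delta\,dx$. The integrand stays in one half of the cone, where $\sqrt Q$ is concave. The inequalities of Jensen and Minkowski give
$$
Q(Gq-Gp)\ge Q(\Delta)+\Big(\int_0^1k(p+x\Delta)\,dx\Big)^2|\Delta|^2 .
$$
Under either additional hypothesis, half of the segment lies at a definite distance from $\Z^2$. This proves (1), the inverse map being treated in the same way.

By (1), distinct points separate to infinity in forward time if $Q(\Delta)\ge0$, and in backward time if $Q(\Delta)\le0$. Franks' semiconjugacy from $G$ onto $A$ \cite{Fra} lifts to a map at bounded distance from the identity, so it is injective. This proves (2).

Give the directions inside the cone the Hilbert metric, that is, the distance in the coordinate $\operatorname{artanh}(\zeta_2/\zeta_1)$. By \eqref{Q} and Birkhoff's contraction theorem, $DG(p)$ never expands this metric. If $d(p,0)\ge\epsilon$, it contracts the metric uniformly and maps all directions of the cone into a fixed compact set of interior directions. So $E^u(p)$ is a line if $G^{-n}p\not\to0$. Otherwise the backward orbit ends on the $s_1$-axis. There slopes contract at rate at least $2L\psi$, and the time integral of $\psi$ diverges because $\log|s_1|\to-\infty$. So $E^u(p)$ is again a line. It is continuous because it is a nested intersection of continuous closed cone fields. Finally, by \eqref{Q} and the ergodic theorem, $Q$ grows exponentially along $E^u$ at $\mu$-almost every point. The same argument applies to $G^{-1}$.
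\end{proof}

The geometric potentials of $f$ and $G$ correspond under $\phi$ up to a measurable coboundary. Since this coboundary is bounded, they have the same integrals. Ruelle's inequality gives $h_\mu\le\chi(\mu)$, and Pesin's formula \cite{Man} gives $\chi=h_\nu(G)=\chi(\nu)>0$. Therefore
\begin{equation}\label{Pbound}
\chi(1-t)\le P(t)\le C(1-t)\qquad(t\le1),
\end{equation}
and $\delta_0$ is the only equilibrium measure when $t>1$.

For regular variation and Potter's bounds we refer to \cite[Section 1.5]{BGT}.

\begin{lem}\label{time}
As $y\to0$ we have $\psi(y)T(y)\to c_\alpha$, $-yT'(y)/T(y)\to\alpha$ and $y^2T''(y)=O(T(y))$. Consequently, $J(x)\sim\alpha x/T^{-1}(x)$ is regularly varying of index $1+1/\alpha$, $J'(x)/J(x)=O(1/x)$, and $\int_0^\infty x\,dx/J(x)<\infty$.
\end{lem}

\begin{proof}
The flow preserves $y=s_1s_2$. Writing $s=\sqrt y\,(e^z,e^{-z})$, we have $\dot z=L\psi(u)$ with $u=2y\cosh2z$. Hence
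$$
LT=\log\frac1y+\int_\R\Big(\frac1{\psi(u)}-1\Big)dz,
$$
$$
-LyT'=1+\int_\R\frac{u\psi'(u)}{\psi(u)^2}\,dz,\qquad
Ly^2T''=1+\int_\R u^2\Big(\frac1\psi\Big)''(u)\,dz .
$$
All three integrands vanish for $u\ge r_0$ and are $O(1/\psi(u))$. By (K3), $\psi(y)/\psi(u)$ tends to $(2\cosh2z)^{-\alpha}$, and it is at most $C(\cosh2z)^{-\alpha/2}$ when $u\le r_0$. Since $\int_\R(2\cosh2z)^{-\alpha}dz=Lc_\alpha$, dominated convergence gives the first three claims. The others follow, using $|J'/J|=|T''|/T'^2$ and $\int_0^\infty x\,dx/J(x)=\int_0^1T(y)\,dy$, which is finite by (K4).
\end{proof}

Fix $0<\epsilon_1<\epsilon_2$ with $B(2\epsilon_2)\subset D_{r_0}$. A \emph{passage} of length $n\ge1$ is an orbit segment $p,\dots,p^*=G^np$ whose endpoints lie outside $B(\epsilon_1)$ and which, if $n\ge2$, is contained in $B(\epsilon_2)$. For a direction $E$ in the cone, put
$$
M_pE=DG^n(p)E,\qquad \Phi_p(E)=\log|DG^n(p)|E| .
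$$

\begin{lem}\label{passage}
There are $C,\delta>0$ with the following properties. Every passage satisfies $|\Phi_p(E)-\log J(n)|\le C$. If two passages of the same length start at $p$ and $q$, and $D:=d(p,q)+d(p^*,q^*)<\delta$, then
\begin{gather}
\angle(M_pE,M_qE')+|\Phi_p(E)-\Phi_q(E')|\le C\big(D+\angle(E,E')\big),\label{p1}\\
d(\phi G^jp,\phi G^jq)\le CD\qquad(0\le j\le n).\label{p2}
\end{gather}
\end{lem}

\begin{proof}
For bounded $n$ this follows from smoothness off the origin, so let $n$ be large. Let $T_-(s)$ be the signed flow time from $\{|s_2|=1\}$ to $s$, and $T_+(s)$ that from $\{|s_1|=1\}$ to $s$. These functions are smooth on $\{s_2\ne0\}$ and $\{s_1\neq0\}$ respectively.

A trajectory spends a bounded time in the annulus $\{\epsilon_1\le|s|\le\epsilon_2\}$. So a long passage enters $B(\epsilon_1)$ and leaves it again. It follows that $|s_2|\ge|s_1|$ at $p$, that $|s_1|\ge|s_2|$ at $p^*$, and that $y=|s_1s_2|\ne0$. Thus $a=T_-(p)$ and $b=T_+(p^*)$ are bounded, and
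\begin{equation}\label{shear}
x:=T(y)=n+a-b=n+O(1).
\end{equation}
In particular, $p$ is close to the $s_2$-axis and $p^*$ is close to the $s_1$-axis. For small $\delta$ both passages lie in the same quadrant, say the first. Their parameters $(a,x)$ differ by $O(D)$.

Use the coordinates $(y,a)=(s_1s_2,T_-)$ near $p$ and $(y,b)=(s_1s_2,T_+)$ near $p^*$. They are smooth across the respective axes, and in them $G^n$ is the shear $b=a+n-T(y)$. For a unit vector $\zeta\in E$, the number $|dy(\zeta)|=|s_2\zeta_1+s_1\zeta_2|$ is bounded below. So $k=da(\zeta)/dy(\zeta)$ is a bounded Lipschitz function of $(p,E)$, and
$$
DG^n(p)\zeta=dy(\zeta)\,\big(k+J(x)\big)\Big(\partial_b+\frac{1}{k+J(x)}\,\partial_y\Big)(p^*).
$$
By Lemma \ref{time}, the functions $(k+J(x))^{-1}$ and $\log\frac{k+J(x)}{J(n)}$ are bounded and Lipschitz in $(k,x)$, uniformly in $n$. This gives the first claim and \eqref{p1}.

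The flow time from the diagonal to $\sqrt y\,(e^z,e^{-z})$ is
$$
S(y,z)=\frac1L\int_0^z\frac{dz'}{\psi(2y\cosh2z')}.
$$
The point $G^jp$ is therefore determined by $y=T^{-1}(x)$ and $S(y,z)=j+a-x/2$. We have $\partial_zS\ge1/L$ and $|y\,\partial_yS|\le C|S|\le Cn$, while $|d\log y/dx|\le C/n$ by Lemma \ref{time}. Hence $(\log y,z)$ is a Lipschitz function of $(a,x)$, uniformly in $j$ and $n$. By \eqref{Dphi}, $\phi$ is a Lipschitz function of $(\log y,z)$. This proves \eqref{p2}.
\end{proof}

\section{The Katok map as a tower over a Markov shift}\label{s:tower}

\subsection{The inducing scheme}
Take a Markov partition for $A$ of small diameter whose boundary consists of stable and unstable segments through an orbit of period $4$ (the construction of \cite{AW}), and carry it over to $G$ by the conjugacy. No other periodic orbit meets the boundary. In particular, the origin is interior to a rectangle $\cR$, whose symbol we denote by $*$. We take the diameter so small that $\cR$ misses the orbits of periods $2$ and $3$ and that, for suitable $\epsilon_1,\epsilon_2$ as above,
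$$
B(\epsilon_1)\subset\cR,\qquad G^{-1}\cR\cup\cR\cup G\cR\subset B(\epsilon_2).
$$
Let $\pi\colon\Sigma\to\T^2$ be the coding by a mixing subshift of finite type \cite{Bow}. It is continuous, onto and finite-to-one, and $\pi^{-1}(0)$ is the constant sequence $*$. The boundary is null for every non-atomic invariant measure, so $\pi$ is almost everywhere one-to-one for such a measure.

Let $Y$ be the set of $\omega\in\Sigma$ with $\omega_0\ne*$ and with infinitely many symbols other than $*$ in both directions. Let $\tau$ be the first return time to $Y$ and $F$ the first return map. An \emph{edge} from $i$ to $j$ is an admissible word $e=i*^{n-1}j$ with $i,j\ne*$ and $n\ge1$; its length is $\tau(e)=n$. Then $F$ is the two-sided shift on paths $(e_k)_{k\in\Z}$. The graph is strongly connected, and the orbits of periods $2$ and $3$ make it aperiodic. The number of edges of length $n$ is bounded, and it is positive for $n\ge2$. The orbit segment from $\pi\omega$ to $\pi F\omega$ is a passage. Put
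$$
\Phi(\omega)=\log|DG^{\tau(\omega)}|E^u(\pi\omega)| .
$$

\begin{lem}\label{holder}
The function $\Phi-\log J(\tau)$ is bounded. There is $\theta_0<1$ such that if $\omega,\omega'\in Y$ have the same edges $e_k$ for $|k|\le N$, then
$$
|\Phi(\omega)-\Phi(\omega')|+\max_{0\le j\le\tau(\omega)}d(\phi G^j\pi\omega,\phi G^j\pi\omega')\le C\theta_0^N .
$$
\end{lem}

\begin{proof}
Boundedness is part of Lemma \ref{passage}, so we may assume that $N$ is large. Put $p_k=\pi F^k\omega$ and $p'_k=\pi F^k\omega'$.

Suppose first that the edges agree for all $k\le N$. The two orbits then have lifts whose differences $\Delta_j$ are small at all times up to the $N$-th return. By Lemma \ref{cones}, $Q(\Delta_j)$ is nonnegative and nondecreasing. If $j$ is a return time, the orbits are at a definite distance from the origin at times $j-1$ and $j$. Hence
$$
Q(\Delta_{j+1})\ge(1+c)Q(\Delta_j),\qquad Q(\Delta_j)\ge c|\Delta_j|^2 .
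$$
So $d(p_k,p'_k)\le C\theta_1^{N-k}$ for $k\le N$, with some $\theta_1<1$. The case of a common future is symmetric. In general, compare both sequences with the one that has the past of $\omega$ and the future of $\omega'$. This gives
$$
d(p_k,p'_k)\le C\theta_1^{N-|k|}\qquad(|k|\le N).
$$

Let $d_k$ be the Hilbert distance between $E^u(p_k)$ and $E^u(p'_k)$. The first and last steps of a passage take place away from the origin. So the maps $M_{p_k}$ and $M_{p'_k}$ are uniform contractions, with values in a compact set on which the Hilbert distance is comparable to the angle. After increasing $\theta_1$, we get from \eqref{p1} that $d_{k+1}\le\theta_1d_k+C\theta_1^{N-|k|}$ whenever $N-|k|$ exceeds a constant. Hence $d_0\le CN\theta_1^N$. Now \eqref{p1} and \eqref{p2} give the lemma for any $\theta_0\in(\theta_1,1)$.
\end{proof}

\subsection{The distribution of the return time}
Regard $\tau$ also as the first return time of $G$ to $\T^2\setminus\cR$.

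\begin{lem}\label{tail}
There is $n_1$ such that on $\{\tau\ge n_1\}$ the function $X=T(|s_1s_2|)$ satisfies $|X-\tau|\le C$. The image of $\nu|\{\tau\ge n_1\}$ under $X$ has density $4L\kappa_0^{-1}/J(x)$ for all large $x$.
\end{lem}

\begin{proof}
The first claim is \eqref{shear}. Consider a $g$-orbit in the plane with small $y=|s_1s_2|>0$. Its points in $B(\epsilon_1)$ form one long run, and it has a bounded number of further points in $B(\epsilon_2)$. So, if $n_1$ is large and $y$ is small enough, the orbit contains exactly one point of $\{\tau\ge n_1\}$. In each quadrant, in the coordinates $y$ and $a=T_-$, we have $d\nu=L\kappa_0^{-1}dy\,da$, and $g$ is the translation $a\mapsto a+1$. Each slice $\{y=\text{const}\}$ of our set in a quadrant therefore has $a$-measure one. Thus $y$ has density $4L/\kappa_0$ near $0$. Finally, $|dy|=dx/J(x)$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

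Fix $\gamma$ and put $\theta=\theta_0^{\gamma/2}$. For $t\le1$ and $n\ge0$ write $P=P(t)$ and
$$
p_n=J(n)^{-t}e^{-nP},\qquad q_n=\sum_{k\ge n}p_k,\qquad r_n=\sum_{k>n}q_k=\sum_{k>n}(k-n)p_k .
$$
By \eqref{Pbound} and Lemma \ref{time} these numbers are finite. They decay exponentially if $t<1$.

\subsection{Equilibrium measures}
Apply Sinai's lemma \cite[Lemma 1.6]{Bow} to $\Phi-\log J(\tau)$; its proof uses only the bounds of Lemma \ref{holder}. We obtain a function $\Phi^+$ on $\Omega$ which differs from $\Phi$ by the coboundary of a bounded function and satisfies
\begin{equation}\label{Phiplus}
\Phi^+-\log J(\tau)\in\cB_0 .
\end{equation}
So Proposition \ref{RPF} applies to $\Psi_t=-t\Phi^+-P\tau$ for every $t\le1$.

An ergodic $F$-invariant probability $\hat\mu$ with $\int\tau\,d\hat\mu<\infty$ generates an ergodic measure on $\Sigma$, and hence an ergodic measure $\mu$ for $G$. Every ergodic $\mu\ne\delta_0$ arises in this way. Finite-to-one factors preserve entropy, so the formulas of Abramov and Kac give
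$$
h_{\hat\mu}(F)+\int\Psi_t\,d\hat\mu=\big(h_\mu(G)-t\chi(\mu)-P\big)\int\tau\,d\hat\mu\le0 .
$$
Thus $\mathcal P\le0$. There is an ergodic equilibrium measure other than $\delta_0$. For $t<1$ this holds because $G$ is expansive and $P>0$; for $t=1$ almost every ergodic component of $\nu$ is one. By Proposition \ref{RPF}(2), $\mathcal P=0$, and every such measure is generated by the two-sided extension $\hat\mu_t$ of $\rho_t\ell_t$. This proves uniqueness, full support and Statement (3). Put $\bar\tau_t=\int\tau\,d\hat\mu_t$.

The transfer operator of $-t\Phi^+-b\tau$ depends analytically on $(t,b)$ for $\operatorname{Re}b>0$. So does its leading eigenvalue near $(t,P(t))$ when $t<1$. The logarithmic derivatives of this eigenvalue there are $-\int\Phi\,d\hat\mu_t$ and $-\bar\tau_t\ne0$. By the implicit function theorem, $P$ is analytic on $(-\infty,1)$ and $P'(t)=\int\varphi_1\,d\mu_t$.

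\subsection{A transfer operator for the two-sided shift}
Let $\Omega^-$ be the set of all sequences $(e_{-1},e_{-2},\dots)$ of edges, admissible or not, with the same type of metric as $\Omega$. Then $Y\subset\Omega^-\times\Omega$, and $F$ extends to this product by moving $e_0$ into the past. Let $\cH$ be the algebra of Lipschitz functions on $\Omega^-$, with norm $\sup|u|+\Lip\,u$. Let $\cB$ be the Banach space of bounded Lipschitz maps $\beta\colon\Omega\to\cH^*$.

Call a function $u$ on $\Omega^-\times\Omega$ a \emph{multiplier} if $x\mapsto u(\cdot,x)$ is a bounded Lipschitz map into $\cH$. Multipliers act boundedly on $\cB$. Suppose that $u$ is Lipschitz for the square of the maximum metric on $\Omega^-\times\Omega$; this square is again a metric. Then $u$ is a multiplier. Indeed, its mixed second differences are at most a constant times the square of the smaller of the two distances, hence a constant times their product.

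Inserting an edge $e$ at the front contracts $\Omega^-$ by the factor $\theta$. Let $e_*$ be the induced push-forward on $\cH^*$. It has norm at most $1$, and a product of $k$ such operators has norm at most $2\theta^k$ on functionals which annihilate constants. Define
$$
R_n\beta(x)=\sum_{\tau(e)=n}e^{\Psi_t(ex)}\,e_*\beta(ex),\qquad R(z)=\sum_{n\ge1}z^nR_n .
$$
By \eqref{Phiplus}, $\|R_n\|\le Cp_n$ and $\ell_t(\tau=n)\le Cp_n$. Define $M\colon\cB\to\cB_0$ by $M\beta(x)=\beta(x)(1)$, and put $\Lambda=\Lambda_t=\ell_t\circ M$. For every multiplier $u$ and $|z|\le1$,
\begin{equation}\label{dual}
uR(1)\beta=R(1)\big((u\circ F)\beta\big),\quad R(z)\beta=R(1)(z^\tau\beta),\quad \Lambda R(1)=\Lambda .
\end{equation}

\begin{lem}\label{gap}
The number $1$ is a simple eigenvalue of $R(1)$, and the rest of the spectrum lies in a smaller disk. The eigenprojection has the form $\Pi\beta=\Lambda(\beta)\beta_t$, where $\Lambda(u\beta_t)=\int u\,d\hat\mu_t$ for all multipliers $u$. For $|z|\le1$, $z\ne1$, the operator $\Id-R(z)$ is invertible.
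\end{lem}

\begin{proof}
Let $\cL$ be the transfer operator of $\Psi_t$ and put $\cL_zu=\cL(z^\tau u)$. Then $MR(z)=\cL_zM$. The map $M$ has the right inverse $u\mapsto u\delta_o$, where $\delta_o$ is evaluation at a fixed $o\in\Omega^-$. The weights in $R(z)^k$ have bounded distortion, and their moduli sum to at most $\sup\cL^k1\le C$. Hence $\|R(z)^k\|\le C\theta^k$ on $\ker M$. So $R(z)$ is block triangular, with one diagonal block equal to $\cL_z$ and the other of spectral radius at most $\theta$.

This gives the claim on the spectrum of $R(1)$, with $\beta_t=\lim_kR(1)^k(\rho_t\delta_o)$. By \eqref{dual},
$$
\Lambda(u\beta_t)=\lim_k\int u(F^k(o,x))\rho_t(x)\,d\ell_t(x)=\int u\,d\hat\mu_t,
$$
because changing the past changes $u\circ F^k$ by $O(\theta^k)$.

Suppose that $\Id-\cL_z$ is not invertible. By Proposition \ref{RPF}(3), $|z|=1$ and $\cL_zu=u$ for some $u\ne0$. Then $|u|\le\cL|u|$, and integration against $\ell_t$ forces equality. So $|u|$ is a multiple of $\rho_t$, and $z^{\tau(e)}(u/\rho_t)(ex)=(u/\rho_t)(x)$ for all admissible $ex$. The orbits of periods $2$ and $3$ give $z^2=z^3=1$, so $z=1$.
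\end{proof}

\subsection{The renewal equation}
Let $v,w$ have $\mu_t$-mean zero and $\gamma$-H\"older norm at most $1$. For $\omega\in Y$ abbreviate $v[l]=v(\phi G^l\pi\omega)$, and similarly for $w$. Put
$$
v_i=v[\tau-i]\,1_{\{\tau\ge i\}}\quad(i\ge1),\qquad w_j=w[j]\,1_{\{\tau>j\}}\quad(j\ge0).
$$
By Lemma \ref{holder} and the choice of $\theta$, these functions are uniformly Lipschitz for the squared metric. Extend them to $\Omega^-\times\Omega$ with the same Lipschitz constant and multiply again by the indicator functions. They become uniformly bounded multipliers. Define
$$
V(z)=\sum_iz^iR(1)(v_i\beta_t)\in\cB,\qquad W(z)\beta=\sum_jz^j\Lambda(w_j\beta).
$$
The $n$-th coefficients of $V$ and $W$ have norm $O(q_n)$. Since the means vanish, $\Lambda V(1)=0$ and $W(1)\beta_t=0$.

We have $\bar\tau_t\Cor_n^t(v,w)=\int\sum_{0\le l<\tau}v[l]\,w[l+n]\,d\hat\mu_t$. The terms with $l+n<\tau$ contribute
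$$
S_n=\int\sum_{0\le l<\tau-n}v[l]\,w[l+n]\,d\hat\mu_t=O(r_n).
$$
Each remaining term is of the form $v_i\cdot w_j\circ F^k$, with $k\ge1$ and $n=i+\tau\circ F+\dots+\tau\circ F^{k-1}+j$. By \eqref{dual} and Lemma \ref{gap}, for $|z|<1$,
\begin{equation}\label{renewal}
\sum_{n\ge0}\big(\bar\tau_t\Cor^t_n(v,w)-S_n\big)z^n=W(z)(\Id-R(z))^{-1}V(z).
\end{equation}
To remove the singularity at $z=1$, set
\begin{align*}
\cN(z)&=(\Id-R(z))\Big(\Id-\Pi+\frac{\Pi}{1-z}\Big)\\
&=(\Id-R(z))(\Id-\Pi)+\sum_{n\ge0}z^n\sum_{k>n}R_k\Pi .
\end{align*}
Its coefficients $\cN_n$ are $O(q_n)$. By Lemma \ref{gap}, $\cN(z)$ is invertible for $|z|\le1$, $z\ne1$. It is invertible at $z=1$ as well, because $\Lambda\cN(1)=\bar\tau_t\Lambda$ and $\cN(1)=\Id-R(1)$ on $\ker\Lambda$. The right side of \eqref{renewal} equals
\begin{equation}\label{split}
W(z)(\Id-\Pi)\cN(z)^{-1}V(z)+\frac{a(z)b(z)}{1-z},
\end{equation}
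where $a(z)=W(z)\beta_t$ and $b(z)=\Lambda\cN(z)^{-1}V(z)$. Note that $a(1)=0$ and $b(1)=\Lambda V(1)/\bar\tau_t=0$.

\subsection{Exponential decay and the CLT}
Let $t<1$. Then $V$, $W$ and $\cN$ are analytic for $|z|<e^P$, and $\cN$ is invertible on a disk of radius greater than $1$. So \eqref{split} is analytic and bounded on such a disk, uniformly in $v$ and $w$. Cauchy's estimate and the bound on $S_n$ give \eqref{expmix}.

The induced function $\tilde w=\sum_jw_j$ is bounded by $\tau\in L^2(\hat\mu_t)$. It varies by at most $C\tau\theta^{2N}$ once the edges $e_k$, $|k|\le N$, are fixed. The edge process is exponentially $\psi$-mixing. So $\tilde w$ and $\tau$ have exponentially decaying correlations and satisfy the CLT for $F$ \cite[Theorem 21.1]{Bil}. For a bounded observable and a square integrable roof, these two limit theorems imply the CLT on the tower, the variance being divided by $\bar\tau_t$ \cite[Theorem 1.1]{MT}. If the variance vanishes, the Birkhoff sums of $\tilde w$ are bounded in $L^2$. Then $\tilde w$ is a coboundary for $F$, and so $w$ is a measurable coboundary on the tower, which is isomorphic to $(f,\mu_t)$. This completes the proof of Theorem \ref{A}.

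\section{Proof of Theorem \ref{B}}\label{s:B}

In this section $t$ lies in an interval $[t_\gamma,1]$, which we shrink finitely many times. Constants do not depend on $t$ or $n$, and $o(\cdot)$ refers to the joint limit $n\to\infty$, $t\to1$. Put
$$
n_*=\min\{n,1/P\},\quad \bar q_n=e^{nP}q_n,\quad \bar r_n=e^{nP}r_n,\quad \eta_n=\frac{n+1}{J(n)} .
$$
Then $n_*\to\infty$ in the joint limit, and $\sum\eta_n<\infty$ by Lemma \ref{time}. Comparing the sum with the integral gives $C^{-1}r_n\le\Theta_t(n)\le Cr_n$.

\begin{lem}\label{weights}
\begin{enumerate}
\item $q_n\le Cr_n/n_*$ for $n\ge1$. In particular, $q_n=o(r_n)$.
\item $\bar q_n\le C\eta_n$, and hence $\bar r_n\le C\sum_{k>n}\eta_k$.
\item If $\delta>0$ and $\delta n\le k\le n$, then $\bar q_k\le C_\delta\bar q_n$ and $\bar r_k\le C_\delta\bar r_n$.
\end{enumerate}
Consequently, the convolution of two sequences which are $O(q_n)$ is $O(q_n)$.
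\end{lem}

\begin{proof}
We may assume that $t\ge6/7$ and $P\le1$. The index of $J$ is at least $2$, so Potter's bounds give $p_k\le Cp_n(k/n)^{-3/2}e^{-(k-n)P}$ for $k\ge n\ge1$. Hence $q_n\le Cp_nn_*$. Also $p_k\ge cp_n$ for $n\le k\le n+n_*$, so $r_n\ge cp_nn_*^2$. This proves (1).

For (2) it is now enough to show that $J(n)^{1-t}n_*\le Cn$. By \eqref{Pbound} there is a constant $\kappa$ with $J(n)^{1-t}\le Cn^{\kappa P}$, and we may assume that $\kappa P\le1$. If $nP\le1$, then $n^{\kappa P}\le e^\kappa$. If $nP>1$, then $n^{\kappa P}=(nP)^{\kappa P}P^{-\kappa P}\le CnP=Cn/n_*$.

Statement (3) follows by termwise comparison in the series $\bar q_k=\sum_{i\ge0}J(k+i)^{-t}e^{-iP}$ and $\bar r_k=\sum_{i\ge0}iJ(k+i)^{-t}e^{-iP}$. Finally, (2) and (3) give $\sum_{i\le n}\bar q_i\bar q_{n-i}\le C\bar q_n$.
\end{proof}

We now display the dependence on $t$. By \eqref{Phiplus} and \eqref{Pbound},
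\begin{equation}\label{cont}
\Big\|\frac{R_{t,n}}{p_{t,n}}-\frac{R_{1,n}}{p_{1,n}}\Big\|\le C(1-t),\qquad |p_{t,n}-p_{1,n}|\le C(1-t)\eta_n .
\end{equation}
For the second bound, note that $(1-t)\log J(n)-nP$ is bounded above and is $O((1-t)n)$. It follows that $\|R_t(1)-R_1(1)\|\le C(1-t)$. By perturbation theory, $\Pi_t$ is within $O(1-t)$ of $\Pi_1$. The same is then true of $\beta_t=\Pi_t\delta_o$, of $\Lambda_t$ and of $\rho_t=M\beta_t$. In particular, the bounds $O(q_n)$ and $O(r_n)$ of Section \ref{s:A} are uniform in $t$.

For any $\gamma$-H\"older $w$ we have $\bar\tau_t\int w\,d\mu_t=\sum_j\Lambda_t(w_j\beta_t)$, with terms $O(\eta_j)$. So $\bar\tau_t\to\bar\tau_1$ and $\mu_t\to m$ weakly as $t\to1$. Therefore $P'(t)\to-\chi$, and $P(t)\sim\chi(1-t)$.

\begin{lem}\label{wiener}
The coefficients of $\cN(z)^{-1}$ are $O(q_n)$.
\end{lem}

\begin{proof}
Consider the Banach algebra of operator-valued power series with summable coefficients. For $t=1$, the series $\cN$ is invertible at each point of the closed unit disk. By the operator version of Wiener's lemma \cite{BP}, it is invertible in this algebra.

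Put $\bar\cN_n=e^{nP}\cN_n$. By Lemma \ref{weights}(2) and dominated convergence, $\cN_t(e^Pz)=\sum\bar\cN_nz^n$ converges to $\cN_1(z)$ in the algebra as $t\to1$. So for $t$ near $1$ it has an inverse $\sum Z_nz^n$ with $\sum\|Z_n\|\le C$. We must show that $\Gamma_n=\max_{i\le n}\|Z_i\|/\bar q_i$ is bounded.

We differentiate the inverse, a standard device in renewal theory (compare \cite{CNW}):
$$
nZ_n=-\sum_{i+j+k=n}j\,Z_i\bar\cN_jZ_k .
$$
Let $\delta<1/2$. By Lemma \ref{weights}(3), the terms with $j\ge\delta n$ contribute at most $C_\delta n\bar q_n$. In every other nonzero term, $n/4\le\max\{i,k\}<n$. These terms contribute at most $C\delta n\bar q_n\Gamma_{n-1}$, with $C$ independent of $\delta$. Choose $\delta$ with $C\delta\le1/2$. Then $\Gamma_n\le\max\{\Gamma_{n-1},C_\delta+\Gamma_{n-1}/2\}$, and so $\Gamma_n\le\max\{\Gamma_0,2C_\delta\}\le C$.
\end{proof}

It follows that the first term of \eqref{split} has coefficients $O(q_n)$, and that the coefficients $a_n,b_n$ of $a,b$ are $O(q_n)$.

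\begin{lem}\label{cancel}
The $n$-th coefficient of $a(z)b(z)/(1-z)$ is $O(r_n)$ uniformly, and it is $o(r_n)$ in the joint limit.
\end{lem}

\begin{proof}
We may assume that $n\ge2$. Let $k=\lfloor n/2\rfloor$. Put $\hat a_l=\sum_{i>l}a_i$ and $\hat b_l=\sum_{j>l}b_j$; both are $O(r_l)$. Since $a(1)=b(1)=0$, the coefficient is $-\sum_{i+j>n}a_ib_j$. Splitting this sum according to whether $i\le k$, $j\le k$, or neither, we find
$$
\sum_{i+j>n}a_ib_j=\sum_{i\le k}a_i(\hat b_{n-i}-\hat b_n)+\sum_{j\le k}b_j(\hat a_{n-j}-\hat a_n)
-\hat a_k\hat b_n-\hat b_k\hat a_n+\hat a_k\hat b_k .
$$
By Lemma \ref{weights}, the last three terms are at most $Cr_k^2\le C\bar r_kr_n$. By the same lemma, for $i\le k$,
$$
|\hat b_{n-i}-\hat b_n|\le Ce^{iP}\min\{iq_n,r_n\}\le Ce^{iP}r_n\min\{i/n_*,1\},
$$
while $|a_i|e^{iP}\le C\eta_i$. The second sum is symmetric. So the coefficient is at most
$$
Cr_n\Big(\sum_{i>k}\eta_i+\sum_i\eta_i\min\{i/n_*,1\}\Big)
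$$
in absolute value. The bracket is bounded and tends to $0$ as $n_*\to\infty$.
\end{proof}

By \eqref{renewal} and \eqref{split} we now have the uniform bound of Theorem \ref{B}, as well as $\bar\tau_t\Cor^t_n(v,w)=S_n+o(r_n)$.

It remains to evaluate $S_n$. Since $\pi$ is continuous, $v[l]-v(0)$ and $w[l]-w(0)$ tend to $0$ uniformly as $\min\{l,\tau-l\}\to\infty$. So, given $\epsilon>0$, all but a bounded number of the terms in the sum defining $S_n$ are within $\epsilon$ of $v(0)w(0)$. The exceptional terms contribute $O_\epsilon(q_n)$. Hence
$$
S_n=v(0)w(0)\int(\tau-n)_+\,d\hat\mu_t+o(r_n).
$$
Since $\hat\mu_t(\tau=k)=\Lambda_t(R_{t,k}\beta_t)$, estimate \eqref{cont} gives
$$
\hat\mu_t(\tau=k)=J(k)^{1-t}e^{-kP}\hat\mu_1(\tau=k)+O\big((1-t)p_k\big).
$$
Moreover, $\pi_*\hat\mu_1/\bar\tau_1$ is the restriction of $\nu$ to $\T^2\setminus\cR$. Therefore
$$
\frac1{\bar\tau_t}\int(\tau-n)_+\,d\hat\mu_t=\int_{\T^2\setminus\cR}(\tau-n)_+J(\tau)^{1-t}e^{-\tau P}\,d\nu+o(r_n).
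$$
Replace $\tau$ by the function $X$ of Lemma \ref{tail}. This multiplies $J(\tau)^{1-t}e^{-\tau P}$ by $1+O(1-t)$. It changes $(\tau-n)_+$ by a bounded amount, and only where $\tau\ge n-C$, which costs $O(q_n)$. By Lemma \ref{tail}, the resulting integral is exactly $\Theta_t(n)$ for large $n$. Thus
$$
\Cor^t_n(v,w)=\big(v(0)w(0)+o(1)\big)\Theta_t(n),
$$
uniformly over $v,w$ of $\mu_t$-mean zero and norm at most $1$. For general $v$ and $w$, subtract their $\mu_t$-means and use $\mu_t\to m$. This proves Theorem \ref{B}.

\section{Proofs of Corollary \ref{cor} and Theorem \ref{C}}

\begin{proof}[Proof of Corollary \ref{cor}]
In the power case, Lemma \ref{time} gives $T^{-1}(x)\sim r_0(c_\alpha/x)^{1/\alpha}$, so
\begin{equation}\label{dens}
4L\kappa_0^{-1}/J(x)\sim K_\alpha x^{-1-1/\alpha}.
\end{equation}
Under the assumptions of (1), $nP\to c$ and $(1-t)\log n\to0$. Substituting $nx$ for $x$ in $\Theta_t(n)$ and using dominated convergence gives (1).

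For (2), put $y_n=T^{-1}(n)$. Then $\Theta_1(n)=4L\kappa_0^{-1}\int_0^{y_n}(T(y)-n)\,dy$. Here $T(y)\sim c_1/(y\log^2y)$ with $4Lc_1=\pi$. So $\log(1/y_n)\sim\log n$ and $ny_n=O(\log^{-2}n)$. Hence $\Theta_1(n)\sim\pi/(\kappa_0\log n)$.

For (3), let $t=1-\varepsilon$ and $Z=\Psi_t-\Psi_1=\varepsilon\Phi^+-P\tau$. Integrating the eigenvalue equation for $\rho_t$ against $\ell_1$ gives $\int(e^Z-1)\rho_t\,d\ell_1=0$. Since $|e^Z-1|\le C\varepsilon\tau$ and $\rho_t=\rho_1+O(\varepsilon)$, we get $\int(e^Z-1)\,d\hat\mu_1=O(\varepsilon^2)$. Also $\int Z\,d\hat\mu_1=\bar\tau_1(\chi\varepsilon-P)$. Therefore
$$
P-\chi\varepsilon=\bar\tau_1^{-1}\int(e^Z-1-Z)\,d\hat\mu_1+O(\varepsilon^2).
$$
The integrand is $O(\varepsilon^2\tau^2)$, which settles the case $\alpha<\frac12$. For $\alpha\ge\frac12$, bounded values of $\tau$ contribute $O(\varepsilon^2)$, and $Z=-\chi\varepsilon X(1+o(1))$ as $\varepsilon\to0$ and $\tau\to\infty$. By Lemma \ref{tail} and \eqref{dens},
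$$
P-\chi\varepsilon\sim K_\alpha\int_1^\infty\big(e^{-\chi\varepsilon x}-1+\chi\varepsilon x\big)x^{-1-1/\alpha}\,dx,
$$
and this integral has the stated asymptotics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{A} gives $\xi_\gamma(t)>0$. For $t_\gamma\le t<1$, Theorem \ref{B} and Lemma \ref{weights}(2) give $\xi_\gamma(t)\ge P(t)$. It remains to prove the two upper bounds. Let $t<1$ and assume \eqref{expmix}.

Take a nonconstant smooth $w$ and put $v=w\circ f^n$. Then $\Cor_n^t(v,w)$ is the variance of $w$, a positive constant, while $\|v\|_\gamma\le C(\Lip f)^{\gamma n}$. Hence $\xi\le\gamma\log\Lip f$.

Next let $0\le u\le1$ be a smooth function supported in $\{\epsilon_1/2<|s|<2\epsilon_2,\ |s_1|<|s_2|\}$ and equal to $1$ near $\{s_1=0,\ \epsilon_1\le|s_2|\le\epsilon_2\}$. With a constant $C_1$ and the convention $T(0)=\infty$, define
$$
v(\phi(s))=u(s)\min\big\{1,\ (T(|s_1s_2|)-n-C_1)_+\big\}.
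$$
Then $\|v\|_\gamma\le CJ(n)$. Suppose that $v(\phi(p))\ne0$. The trajectory of $p$ enters $B(\epsilon_1)$ after a bounded time and does not leave it before time $T(|s_1s_2|)-C$. So $G^np\in B(\epsilon_1)$, provided that $C_1$ and $n$ are large.

By \eqref{shear}, there is an integer $C_2$ such that $v\circ\phi\circ\pi=1$ on $\{\tau=n+C_2\}$ for large $n$. Hence $\int v\,d\mu_t\ge cp_n$ by Proposition \ref{RPF}(2). Let $w\ge0$ be a fixed nonzero smooth function vanishing on $\phi(B(\epsilon_1))$. Then $v\cdot w\circ f^n=0$, so
$$
cJ(n)^{-t}e^{-nP(t)}\le|\Cor^t_n(v,w)|\le CJ(n)e^{-\xi n}.
$$
Since $J$ grows polynomially, $\xi\le P(t)$.
\end{proof}

\end{document}
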